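\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

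\begin{document}

\title{On maximal curves that are not covered by any Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

For a prime power $\ell$, the curve $y^{\ell^2-\ell+1}=x^{\ell^2}-x$ is $\F_{\ell^6}$-maximal. Giulietti, Montanucci, and Zini showed that for $\ell>3$ it is not a quotient of the Hermitian curve of degree $\ell^3+1$. We prove that, for all but finitely many $\ell$, no Hermitian curve of any degree admits a non-constant morphism to it, even over the algebraic closure. The same holds for the maximal curves of Abd\'on, Bezerra, and Quoos. In large characteristic $p$ we settle the question for all curves $y^m=x^r-x$, where $r$ is a power of $p$ and $p\nmid m$: such a curve is covered by a Hermitian curve exactly when $m$ divides $r^j+1$ for some $j$.

\section{Introduction}

Let $p$ be a prime, $k$ an algebraic closure of $\F_p$, and $Q$ a power of $p$. A curve of genus $g$ over $\F_{Q^2}$ is maximal if it has $Q^2+1+2gQ$ rational points. The basic example is the Hermitian curve
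$$ \cH_Q:\quad X_0^{Q+1}+X_1^{Q+1}+X_2^{Q+1}=0. $$
Its $\F_{Q^2}$-subcovers are maximal as well \cite[Prop. 6]{L}, and one would like to know which maximal curves arise in this way; see \cite[Chapt. 10]{HKT}. In this paper a \emph{covering} is any non-constant morphism over $k$ between non-singular projective curves. It need not be Galois or separable.

For a power $r>1$ of $p$ and an integer $m\geq2$ prime to $p$, consider the curve
$$ \cY_{r,m}:\quad y^m=x^r-x, $$
of genus $(r-1)(m-1)/2$. We write $\cX_{\ell,n}$ for this curve when $r=\ell^2$ and $m=(\ell^n+1)/(\ell+1)$, with $n\geq3$ odd. Abd\'on, Bezerra, and Quoos \cite{ABQ} proved that $\cX_{\ell,n}$ is $\F_{\ell^{2n}}$-maximal. It is a quotient of the GK curve \cite{GK} for $n=3$, and of the generalized GK curve \cite{GGS} for $n\geq5$.

Garcia and Stichtenoth \cite{GS} found that $\cX_{3,3}$ is not Galois covered by $\cH_{27}$. Giulietti, Montanucci, and Zini \cite{GMZ} proved the corresponding statement for $\cX_{\ell,3}$ and $\cH_{\ell^3}$ when $\ell>3$. They also completed the proof, begun by Duursma and Mak \cite{DM}, that the generalized GK curves with $n\geq5$ are not Galois covered by $\cH_{\ell^n}$.

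The Galois hypothesis is a real restriction, since some subcovers of $\cH_Q$ are not quotients of $\cH_Q$; see \cite{MW1,BBTZ}. Ma and Wang \cite[Thm. B]{MW2} recently removed it for the generalized GK curves with $\ell>2$. They also proved that a separable covering of degree at most $Q/3$ from $\cH_Q$ to a maximal curve of genus at least $2$ is Galois \cite[Thm. B]{MW3}. Together with \cite{GMZ}, this shows that $\cH_{\ell^3}$ does not cover $\cX_{\ell,3}$ for $\ell\geq5$.

Each of these results excludes a single Hermitian curve. However, $\cX_{\ell,n}$ is $\F_{Q^2}$-maximal for every odd power $Q$ of $\ell^n$, so infinitely many candidates remain, with no bound on the degree of the covering. We exclude all of them. In the next three theorems, $c$ is one sufficiently large absolute constant.

\begin{theorem}\label{result1}
For every prime power $\ell\geq c$ and every odd $n\geq3$, the curve $\cX_{\ell,n}$ is not covered by any Hermitian curve.
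\end{theorem}

The Fermat curve $v^{m(r-1)}=u^{m(r-1)}-1$ covers $\cY_{r,m}$ through $(x,y)=(u^m,uv^{r-1})$. On the other hand, every supersingular Fermat curve is covered by a Hermitian curve \cite{SK}. The curves in Theorem \ref{result1} are therefore supersingular and covered by a Fermat curve, but not by a supersingular one.

The same map shows that $\cH_{2^n}$ covers $\cX_{2,n}$, so some lower bound on $\ell$ is needed. The constant $c$ is effective, but we have not computed it, and our proof leaves open the finitely many values $3\leq\ell<c$.

In large characteristic there are no exceptional values of $r$ or $m$.

\begin{theorem}\label{result2}
Let $p\geq c^2$. Then $\cY_{r,m}$ is covered by some Hermitian curve if and only if $m$ divides $r^j+1$ for some $j\geq1$. In that case it is a Galois subcover of $\cH_{r^j}$.
\end{theorem}

For example, the trigonal curve $y^3=x^{p^2}-x$, with $p\equiv2\pmod 3$, is a subcover of $\cX_{p,3}$ and hence is $\F_{p^6}$-maximal. For large $p$ no Hermitian curve covers it. Both theorems are deduced in Section 6 from the following one.

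\begin{theorem}\label{result3}
Assume that either {\rm (a)} $r\geq c$ and $m\geq c$, or {\rm (b)} $p\geq c^2$ and $3\leq m<c$. If $\cY_{r,m}$ is covered by a Hermitian curve, then there are a power $q$ of $p$ and an integer $j\geq0$ such that
$$ m\mid q+1\qquad\text{and}\qquad r^j/c<q<c\,r^j. $$
\end{theorem}

In Section 3 we extend $x$ and $y$ to rational functions on the plane of $\cH_Q$, and we attach to them a power $q$ of $p$. In Section 4 we show that, after a normalization, the exponents occurring in the numerator and denominator of $x$ have only the digits $0$ and $1$ in base $r$, when read modulo $q$. This gives $m\mid q+1$. In Section 5 we approximate $x$ to order $Q/r^j$ by a function of degree about $Q/r^{j+1}$. The two descriptions of $x$ are incompatible unless $q$ is close to a power of $r$.

Representing functions on $\cH_Q$ by forms of low degree is also the starting point of \cite{MW2}. There the resulting relation has degree less than $Q+1$, so it holds on the whole plane. For $\cY_{r,m}$ it does not, and most of our work concerns this situation. Equation \eqref{mills} below is similar to Mills' equation for minimal value set polynomials \cite{Mi}. Exponents with digits $0$ and $1$ appear in the description of those polynomials by Borges and Concei\c c\~ao \cite{BC}.

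\section{Preliminary results}

The \emph{height} $|g|$ of a rational function is the larger of the degrees of its numerator and denominator, in lowest terms. The height of a vector is defined in the same way, using the least common denominator. For a form $G$, we denote by $\rad G$ the degree of the product of its distinct irreducible factors.

Let $X=(X_0,X_1,X_2)$. A \emph{vector} is a triple of homogeneous rational functions of the same degree; it is \emph{primitive} if its entries are coprime forms. Powers of vectors are taken entrywise, $\nabla$ is the gradient, and $[\bv_1,\bv_2,\bv_3]$ is the determinant. The letters $s$ and $T$ always denote powers of $p$.

\begin{lemma}\label{syz}
Let $T>1$, and let $\bv\neq0$ be a vector with $|\bv|<T/2$.
\begin{itemize}
\item[i)] $\bv\cdot X^T\neq0$.
\item[ii)] If $\bv\cdot X^T$ is an $s$-th power, with $s\leq T$, then so is $\bv$.
\item[iii)] If $\bv$ is regular and non-zero along an irreducible plane curve $Y$, then $\bv$ is not proportional to $X^T$ on $Y$.
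\item[iv)] If $\bv$ is primitive and not a $p$-th power, then $\rad(\bv\cdot X^T)>T-\deg\bv$.
\end{itemize}
\end{lemma}

\begin{proof}
A polynomial vector of degree less than $T$ which is orthogonal to $X^T$ is zero, since the three summands have no monomial in common. This gives i). For ii) with $s>1$, apply this remark to the numerators of the partial derivatives of $\bv$. It follows that $\bv$ is a $p$-th power; now take $p$-th roots and repeat. For iii), the maps $Y\to{\mathbb P}^2$ defined by $X^T$ and by $\bv$ pull back a line to divisors of degree $T\deg Y$ and at most $|\bv|\deg Y$, respectively.

For iv), let $G=\bv\cdot X^T$, and let $G_0$ be the product of its distinct irreducible factors. The polynomial vectors $G_0\,\partial_i\bv-(G_0\,\partial_iG/G)\bv$ have degree $\rad G+\deg\bv-1$ and are orthogonal to $X^T$. One of them is non-zero, since otherwise the ratios of the entries of $\bv$ would be $p$-th powers. Its degree is therefore at least $T$.
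\end{proof}

The next lemma is an elementary relative of Noether's theorem on linear series on plane curves; see \cite{Ha}.

\begin{lemma}\label{ext}
Let $z$ be a non-constant function on a non-singular plane curve of degree $n$, with $\deg z\leq n^2/8$. Then $z=A/B$ for coprime forms $A,B$ of some degree $a\leq n/2$. The effective divisor $E_z=\dv B-(z)_\infty$ has degree at most $a^2$, so that $a(n-a)\leq\deg z$.
\end{lemma}

\begin{proof}
Let $a_0=\lfloor\sqrt{2\deg z}\rfloor$. As $(a_0+1)(a_0+2)/2>\deg z$, some non-zero form $B$ of degree $a_0$ satisfies $\dv B\geq(z)_\infty$. By projective normality, $zB$ is the restriction of a form $A$. Cancel the common factors of $A$ and $B$. Then $E_z=\min(\dv A,\dv B)$, and B\'ezout's theorem bounds its degree.
\end{proof}

For a point $P$ of an affine space, let $I_T$ be the ideal of the completed local ring at $P$ generated by the $T$-th powers of the local coordinates. It is stable under differentiation when $T>1$.

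\begin{lemma}\label{power}
Let $g$ be a rational function regular at $P$, with $|g|\leq T/2$. If $g$ is congruent modulo $I_T$ to an $s$-th power, with $s\leq T$, then $g$ is an $s$-th power.
\end{lemma}

\begin{proof}
Let $s>1$. The numerators of the partial derivatives of $g$ have degree less than $T$ and vanish to order at least $T$ at $P$. Hence they are zero, and $g$ is a $p$-th power. Repeat with $g^{1/p}$, $s/p$, and $T/p$.
\end{proof}

For the rest of the section, let $r\geq8$ be a power of $p$ and $K=k(t)$. Let $\cE$ be the set of non-negative integers whose digits in base $r$ are all $0$ or $1$. Put
$$ e(s)=\sum_{r^i<s}r^i,\qquad \cM_s=\sum_{d\in\cE,\ d<s}K^s\,t^d. $$
Thus $e(s)$ is the largest element of $\cE$ below $s$, and $(r-1)e(s)\equiv-1\pmod s$.

Let $D^{(d)}$ denote the Hasse derivatives with respect to $t$. By Lucas' theorem, $g\in\cM_s$ if and only if $D^{(d)}g=0$ for every $d<s$ with $d\notin\cE$. In particular $\cM_s$ is invariant under translations of $t$. So, in the Laurent expansion of $g\in\cM_s$ at any point of $k$, the residue modulo $s$ of each exponent lies in $\cE$.

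\begin{lemma}\label{transfer}
Let $g\in K$ be regular at $0$, with $|g|\leq T/8$. If $g$ is congruent modulo $t^T$ to an element of $\cM_s$, with $s\leq T$, then $g\in\cM_s$.
\end{lemma}

\begin{proof}
Suppose that $g\in\cM_{s_0}$ for a power $s_0<s$ of $r$; this is true for $s_0=1$. Put $\sigma=\min(r,s/s_0)$. It is enough to show that $g\in\cM_{\sigma s_0}$.

Write $g=\sum_{d\in\cE,\,d<s_0}(g_d/\Delta)^{s_0}t^d$, where the polynomials $g_d$ and $\Delta$ have no common factor. At a root of $\Delta$, the polynomial $g\Delta^{s_0}$ has order at most $e(s_0)\leq s_0/2$. Hence $s_0\deg\Delta$ is at most twice the degree of the denominator of $g$, and each $z=g_d/\Delta$ has height at most $2|g|/s_0$.

Modulo $t^{T/s_0}$, the expansion of $z$ involves only exponents congruent to $0$ or $1$ modulo $\sigma$. By Lemma \ref{power}, $z'$ and $z-tz'$ are $\sigma$-th powers. Thus $z\in K^\sigma+K^\sigma t$, as required.
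\end{proof}

Let $f_1,f_2\in K$ be regular at $0$, and let $s_0$ be a power of $r$. Write $f_i=\sum_{d<s_0}z_{i,d}^{\,s_0}\,t^d$. We call the pair $(f_1,f_2)$ \emph{$s_0$-nondegenerate} if the tuples $(z_{i,d}(0))$ and $(z_{i,d}'(0))$ are linearly independent. Equivalently, the tuple of Taylor coefficients of $f_1,f_2$ with exponents in $[0,s_0)$ and the one with exponents in $[s_0,2s_0)$ are independent. This property depends only on the pair modulo $t^{2s_0}$. It is preserved under multiplication by the $s_0$-th power of a unit at $0$.

\begin{lemma}\label{norm}
Let $s_0$ be a power of $r$, and $8s_0\leq s\leq rs_0$. Let $f_1,f_2\in k[t]$ be coprime of degree at most $h$, and let $\Lambda\in K$ be a unit at $0$. Let $\kappa$ be the monic polynomial, with roots of multiplicity less than $s$, such that $\kappa/\Lambda^{e(s)}\in K^s$. If $\Lambda^{e(s)}f_1$ and $\Lambda^{e(s)}f_2$ lie in $\cM_s$ and form an $s_0$-nondegenerate pair, then
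$$ \deg\kappa\leq\frac{8s_0}{s}\,h+\frac{4|\Lambda|}{r-1}. $$
\end{lemma}

\begin{proof}
Write $\kappa f_i=\sum_{d<s_0}z_{i,d}^{\,s_0}t^d$ and $\sigma=s/s_0$. The $z_{i,d}$ are polynomials of degree at most $(h+\deg\kappa)/s_0$, and they lie in $K^\sigma+K^\sigma t$. Two of them have a non-zero Wronskian. This Wronskian is a $\sigma$-th power, so it has at most $2(h+\deg\kappa)/s$ distinct roots.

Consider a root of $\kappa$, of multiplicity $n$. As $f_1,f_2$ are coprime, $n\in\cE$, and so $n\leq e(s)\leq2s_0$. If $n\geq s_0$, then all the $z_{i,d}$ vanish at this root, and so does the Wronskian. If $n<s_0$, then $n\leq e(s_0)$ and $(r-1)n<s_0\leq s/2$. Since $(r-1)n\equiv-\ord\Lambda\pmod s$, this gives $(r-1)n\leq|\ord\Lambda|$. Summing over the roots,
$$ \deg\kappa\leq\frac{4s_0}{s}(h+\deg\kappa)+\frac{2|\Lambda|}{r-1}, $$
and the claim follows from $4s_0/s\leq1/2$.
\end{proof}

\section{A covering $\cH_Q\rightarrow\cY_{r,m}$ extends to the plane}

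Sections 3, 4, and 5 contain the proof of Theorem \ref{result3}, whose hypotheses we now assume. Put $\eps=1/c$ and $w=y^m$. All constants implied by $O(\cdot)$ are absolute and independent of $c$, and $c$ is taken large with respect to them.

Let $\cH_{Q_0}\to\cY_{r,m}$ be a covering; then $Q_0\geq3$. Since $\cH_{Q_0}$ is defined over $\F_p$, we can remove a power of Frobenius and assume that the covering is separable. Let $N\geq mr$ be the degree of $w$ on $\cH_{Q_0}$. The automorphism group of $\cH_{Q_0}$ is transitive on its $Q_0^3+1$ rational points over $\F_{Q_0^2}$, and these include the $3(Q_0+1)$ points with $X_0X_1X_2=0$. By averaging over this group, we can assume that the latter points carry at most half of the zero divisor of $w$.

Now fix an odd power $Q\geq(2N)^3$ of $Q_0$, and compose with the map $\cH_Q\to\cH_{Q_0}$, $X\mapsto X^{(Q+1)/(Q_0+1)}$. This map is unramified off the coordinate triangle. We obtain a separable covering $\cH_Q\to\cY_{r,m}$ such that
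\begin{equation}\label{half}
\text{the zeros of $w$ of order at most $N$ make up at least half of the divisor $(w)_0$.}
\end{equation}
From now on divisors are taken on $\cH_Q$. We put $F=X\cdot X^Q$, so that $\nabla F=X^Q$. A function or vector is \emph{small} if its height is $O(\eps Q)$. Smallness is preserved by a bounded number of field operations and differentiations.

\begin{proposition}\label{plane}
On $\cH_Q$ we can write $x=A/B$ and $y=M/V$, where $A,B,M,V$ are forms and $A,B$ are coprime, in such a way that the following holds. Regard $x$, $y$, and $w$ as functions on the plane. Then $w+x-x^r\neq0$ and, with $S=F/(w+x-x^r)$:
\begin{itemize}
\item[i)] $\deg A=O(Q/r)$, and both $S/B^r$ and $Sw/M^m$ are small;
\item[ii)] $\deg M^m=(1+O(\eps))Q$, and $\dv M^m-(w)_0$ is effective of degree $O(\eps Q^2)$;
\item[iii)] $\rad M=O(\eps Q)$.
\end{itemize}
\end{proposition}

\begin{proof}
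Let $d$ be the degree of the covering. Then $\deg x=md$ and $\deg y=rd$, and the Riemann-Hurwitz formula gives $d\,((r-1)(m-1)-2)\leq Q^2$. By Lemma \ref{ext}, $x=A/B$ with $a=\deg A=O(Q/r)$. We first choose $M$ and $V$, and show that
\begin{equation}\label{start}
ra\leq(1+O(\eps))Q\qquad\text{and}\qquad V^m/B^r\ \text{is small}.
\end{equation}
We write $V^m/B^r=V_1/B_1$ in lowest terms.

{\bf Case (a).} Here $mrd\leq(1+O(\eps))Q^2$. Lemma \ref{ext} gives the bound on $ra$, and also $y=M/V$ with $b=\deg V=O(Q/m)$. Since $r(x)_\infty=m(y)_\infty$, we have $\dv B_1-\dv V_1=rE_x-mE_y$. Therefore
$$ \dv B_1\leq\min(\dv B_1,\dv V_1)+rE_x. $$
There are coprime factors $B_2$ of $B$ and $V_2$ of $V$ with $B_1\mid B_2^r$ and $V_1\mid V_2^m$. By B\'ezout's theorem, the right-hand side has degree at most $\max(r,m)\,ab+ra^2=O(\eps Q^2)$. So $B_1$ is small, and by symmetry so is $V_1$.

{\bf Case (b).} Call a point of $\cH_Q$ special if $x$ takes a value in $\F_r\cup\{\infty\}$ there. The ramification index of $x$ at such a point is at least $m\geq3$. We claim that there are $O(\eps Q^2)$ special points.

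Write $\cH_Q$ as $u^{Q+1}+v^{Q+1}+1=0$, with $x_v\neq0$. Put $\phi=-x_u/x_v$ and $\sigma=dv/du=-(u/v)^Q$. Discard the $O(aQ)$ points which lie at infinity or on $v=0$, or at which $x$, $\phi$, or $1/x_v$ is not regular. Along $\cH_Q$,
$$ \frac{dx}{du}=x_v(\sigma-\phi),\qquad \frac{d(\sigma-\phi)}{du}=-(\phi_u+\phi\phi_v)-\phi_v(\sigma-\phi). $$
At each remaining special point $\sigma-\phi$ has a multiple zero, so $\phi_u+\phi\phi_v$ vanishes there. If the latter function is not zero, there are $O(aQ)$ such points. If it is zero, then the logarithmic derivative of $\sigma-\phi$ is regular at these points, so $\sigma-\phi$ vanishes there to order at least $p$. Their number is then $O(Q^2/p)$. This proves the claim.

The Riemann-Hurwitz formula for $x$ now gives $(r-1)\deg x\leq(1+O(\eps))Q^2$, whence the bound on $ra$. Take $V=B^{\lceil r/m\rceil}$. Then $yV$ has no poles on $\cH_Q$, so it is the restriction of a form $M$. Here $B_1=1$ and $\deg V_1\leq ma=O(\eps Q)$. This completes the proof of \eqref{start}.

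\smallskip
In both cases $w+x-x^r\neq0$ on the plane, because ${\mathbb P}^2$ dominates no curve of positive genus. The form $B^rV_1(w+x-x^r)$ vanishes on $\cH_Q$ and has degree at most $(1+O(\eps))Q$. Hence it equals $FR$ for a small form $R$, and $ra=(1+O(\eps))Q$. Thus $S=B^rV_1/R$ and $Sw=M^mB_1/R$, which proves i). Part ii) follows from $\deg M=\deg V$ and
$$ \dv M^m-(w)_0=\dv V^m-r(x)_\infty=\dv V_1-\dv B_1+rE_x. $$

Part iii) is clear in Case (a). In both cases, Euler's formula gives $X\cdot\nabla S/S=1$ and $X\cdot\nabla x=0$. As $\nabla x\neq0$, the small vectors $\nabla S/S$ and $\nabla x$ are independent. In Case (b), let $\bv$ be a primitive vector proportional to their cross product. Then $\bv\cdot X^Q=\bv\cdot\nabla(M^m/R)$, so $M^{m-1}$ divides $R^2\,\bv\cdot X^Q$. Since $m\geq3$, we get $\rad(\bv\cdot X^Q)\leq(2/3+O(\eps))Q$. By Lemma \ref{syz} iv), $\bv$ is a $p$-th power. Hence $\rad M\leq\deg R+(Q+\deg\bv)/p=O(\eps Q)$.
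\end{proof}

Put $\mu=B^r/S$, which is small.

\begin{proposition}\label{level}
There are a power $q$ of $p$ with $3\leq q<2N$, a primitive vector $\ba$ which is not a $p$-th power, vectors $\bA,\bB$, and a function $\lambda$, such that $\ba^q,\bA^r,\bB^r,\lambda$ are small and the following holds. The basis $X,\ \lambda\ba^q,\ \bB^r/\mu$ is dual to $\nabla S/S,\ \nabla w/w,\ \nabla x$. With $H=Q/q$ and $J=\ba\cdot X^H$, we have
$$ A=\bA\cdot X^{Q/r},\qquad B=\bB\cdot X^{Q/r},\qquad Sw=\lambda J^q, $$
\begin{equation}\label{frame}
\mu\,(X-\lambda\ba^q)=x\bB^r-\bA^r.
\end{equation}
\end{proposition}

\begin{proof}
The vectors $\nabla S/S$, $\nabla w/w$, and $\nabla x$ are small by Proposition \ref{plane}. Differentiating $F=S(w+x-x^r)$ gives
$$ X^Q=F\,\frac{\nabla S}{S}+Sw\,\frac{\nabla w}{w}+S\,\nabla x. $$
The three vectors are independent, since otherwise $(\nabla S/S)\times\nabla x$ would contradict Lemma \ref{syz} i). By Euler's formula, their dual basis has the form $X,\be_1,\be_2$. Here $\be_1,\be_2$ are small, $\be_1\cdot X^Q=Sw$, and $\be_2\cdot X^Q=S$. Consequently
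$$ \mu\be_2\cdot X^Q=B^r,\qquad \mu(\be_1+x\be_2-X)\cdot X^Q=A^r. $$
By Lemma \ref{syz} ii), we can write $\mu\be_2=\bB^r$ and $\mu(\be_1+x\be_2-X)=\bA^r$. Write $\be_1=\lambda\ba^q$, with $\ba$ primitive and $q\leq Q$ a power of $p$ as large as possible. All the stated identities follow.

The quotient $M^m/J^q$ is small. By Proposition \ref{plane} ii), the absolute values of the coefficients of $(w)_0-q\dv J$ add up to $O(\eps Q^2)$, whereas $\deg(w)_0=(1+O(\eps))Q^2$. A zero of $w$ of order $n\leq q/2$ contributes at least $n$ to this sum. So \eqref{half} forces $q<2N$. In particular $q<Q$, and $\ba$ is not a $p$-th power. Finally, Lemma \ref{syz} iv) gives
$$ (1-O(\eps))H\leq\rad J\leq\rad M+O(\eps Q)=O(\eps Q), $$
so that $q\geq3$.
\end{proof}

By the choice of $Q$ we have $H>4N^2$, so $H$ exceeds $q^2$, $r^2$, and $2qr$. Let $j\geq0$ be the integer with
$$ r^j\leq q<r^{j+1}. $$

Let $\cV=\F_rA+\F_rB$. For $f=\alpha A+\beta B\in\cV$, put $\bff=\alpha\bA+\beta\bB$. Define the small non-zero function $\Lambda=[X,\ba^q,\bB^r]/B$. From \eqref{frame} we get, for all $f\in\cV$,
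\begin{equation}\label{two}
f=\bff\cdot X^{Q/r},\qquad \Lambda f=[X,\ba^q,\bff^r].
\end{equation}
From \eqref{frame} and the duality in Proposition \ref{level} we also get
\begin{equation}\label{grad}
[\ba^q,\bA^r,\bB^r]=\mu\Lambda B,\qquad \nabla x=\frac{\mu}{\Lambda B}\,X\times\ba^q.
\end{equation}
Let $\bu$ be a primitive vector proportional to $\bA\times\bB$, and define the small forms
$$ U=\bu^r\cdot X,\qquad Z=\bu^r\cdot\ba^q. $$
Since $\nabla U=\bu^r$ is primitive, $U$ is squarefree. Multiplying \eqref{frame} by $\bu^r$ gives
\begin{equation}\label{UZ}
\lambda=U/Z,\qquad Sw=UJ^q/Z.
\end{equation}

We call a component of $J=0$ \emph{good} if it is simple and if $\lambda$, $\bA^r$, $\bB^r$ have pole order at most $q/3$ along it. As $\deg\ba=O(\eps H)$, Lemma \ref{syz} iv) shows that the simple components have total degree at least $(1-O(\eps))H$. The condition on the poles excludes a total degree $O(\eps Q/q)$. Hence
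\begin{equation}\label{many}
\text{the good components have total degree at least $(1-O(\eps))H$.}
\end{equation}

\begin{lemma}\label{good}
Along a good component $Y$, the functions $x-x^r$, $S$, $B$, $\mu$, and $\Lambda$ are units, and $\nabla x$ is regular and non-zero.
\end{lemma}

\begin{proof}
We have $\ord_Y(Sw)\geq2q/3\geq2$, and $Y\neq\cH_Q$ by degree. Hence $S(x-x^r)=F-Sw$ is a unit along $Y$, and its gradient restricts to $X^Q$. So the vector
$$ \frac{\nabla S}{S}+\frac{\nabla x}{x-x^r} $$
is regular, non-zero, and proportional to $X^Q$ on $Y$. If $x$ restricts to $\alpha\in\F_r$, then this vector agrees on $Y$ with the small vector $\nabla S/S+\nabla x/(x-\alpha)$. If $x$ has a pole, or if $x-x^r$ is a unit and $\nabla x$ vanishes on $Y$, then it agrees with $\nabla S/S$. Lemma \ref{syz} iii) excludes all these cases. This proves every assertion except the one on $\Lambda$.

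On $Y$ the vector $\ba^q$ is non-zero and orthogonal to $X^Q$, while $X$ is not orthogonal to $X^Q$. Thus $X\times\ba^q\neq0$ on $Y$, and $\Lambda$ is a unit by \eqref{grad}.
\end{proof}

\section{$m$ divides $q+1$}

In this section we restrict functions and vectors to a line $X=P_1+tP_2$, keeping the same symbols. A statement holds on a \emph{general line} if it holds for all $(P_1,P_2)$ in a dense open subset of $k^6$. For $f\in\cV$, put $\tilde f=\Lambda^{e(q)}f$.

\begin{lemma}\label{nondeg}
On a general line, $(\tilde A,\tilde B)$ is $s_0$-nondegenerate for every power $s_0\leq q/3$ of $r$.
\end{lemma}

\begin{proof}
The condition is open, so it is enough to check it when $P_1$ is a general point of a good component and $P_2$ is general. Put $\bl=P_1\times P_2$. By Lemma \ref{good} and \eqref{grad}, the functions $\Lambda$, $B$, $x'$, and $\bl\cdot\ba^q$ are units at $t=0$. In particular the pair is $1$-nondegenerate.

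On the line, $F'X-FX'=X^Q\times\bl$. By \eqref{two},
$$ F'\Lambda f-F(\Lambda f)'=(X^Q\times\bl)\cdot(\ba^q\times\bff^r)=J^q\,\bl\cdot\bff^r-(\bl\cdot\ba^q)f^r. $$
The first term on the right vanishes to order at least $2q/3$ at $t=0$. Multiply by $\Lambda^{re(q)}$, and note that $\bl\cdot\ba^q$ and $\Lambda^{(r-1)e(q)+1}$ are $q$-th powers of units. Write $F\equiv F_0+F_1t\pmod{t^Q}$ and $\tilde f=\sum\tilde f_dt^d$. Comparing the coefficients of $t^{rd}$, we find a constant $\theta\neq0$, independent of $f$, such that
$$ \theta\,\tilde f_d^{\,r}=F_0\tilde f_{rd+1}-F_1\tilde f_{rd}\qquad\text{whenever } rd<2q/3. $$
Let $1<s_0\leq q/3$. By this formula, a linear dependence between the coefficient tuples for $[0,s_0)$ and $[s_0,2s_0)$ yields one between the tuples for $[0,s_0/r)$ and $[s_0/r,2s_0/r)$. The lemma follows by induction on $s_0$.
\end{proof}

For $s_0<s\leq q$, the difference $e(q)-e(s)$ is divisible by $s$. So Lemma \ref{nondeg} also applies to the pair $(\Lambda^{e(s)}A,\Lambda^{e(s)}B)$.

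\begin{proposition}\label{digits}
On a general line, for every $f\in\cV$:
\begin{itemize}
\item[i)] $\Lambda^{e(s)}f\in\cM_s$ for $s\in\{1,r,\ldots,r^j,q\}$;
\item[ii)] the entries of $\Lambda^{e(s)}\bff$ lie in $\cM_s$ for $s\in\{1,r,\ldots,r^j\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Both statements are trivial for $s=1$. Assume ii) for $s_0<q$, and let $s=\min(rs_0,q)$. Then $e(s)=1+re(s_0)$, and \eqref{two} gives
\begin{equation}\label{up}
\Lambda^{e(s)}f=\ba^q\cdot\bigl((\Lambda^{e(s_0)}\bff)^r\times X\bigr).
\end{equation}
The entries of the cross product lie in $\cM_{rs_0}\subseteq\cM_s$. So i) holds for $s$.

Next assume i) for a power $s$ of $r$ with $1<s\leq r^j$. We deduce ii) for $s$. Apply Lemma \ref{norm} to $A$, $B$, $\Lambda$, with $s_0=s/r$. The resulting polynomial $\kappa$ has degree $O(\eps Q/r)$, and
$$ \kappa f=\kappa\,\bff\cdot P_1^{Q/r}+t^{Q/r}\,\kappa\,\bff\cdot P_2^{Q/r} $$
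lies in $\cM_s$. The first summand has height $O(\eps Q/r)$, so it lies in $\cM_s$ by Lemma \ref{transfer}. Hence the second does too. Thus $\bg\cdot P_2^{Q/r}\in\cM_s$, where $\bg=\Lambda^{e(s)}\bff$.

Let $d<s$ with $d\notin\cE$, and fix a general $P_1$. The coefficient of $t^d$ in $\bg(P_1+tP_2)$ is a vector of forms of degree $d$ in $P_2$, and it is orthogonal to $P_2^{Q/r}$. By Lemma \ref{syz} i) it is zero. Since $P_1$ was general, $D^{(d)}\bg=0$ on a general line, which proves ii).
\end{proof}

\begin{proposition}\label{divides}
Every good component divides $U$ and does not divide $Z$. Moreover, $m\mid q+1$.
\end{proposition}

\begin{proof}
Let $Y$ be a good component and $f\in\{A,B\}$. Since $\Lambda$ is a unit along $Y$, Proposition \ref{digits} ii) shows that a pole of $\bff$ along $Y$ would have order at least $r^j-e(r^j)\geq r^j/2$. Then $\bff^r$ would have a pole of order greater than $q/2$, which is impossible for a good component. So $\bA$ and $\bB$ are regular along $Y$. By \eqref{frame} and Lemma \ref{good}, so is $\lambda$.

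As $U$ is squarefree, \eqref{UZ} gives $\ord_Y\lambda\in\{0,1\}$. Now $\ord_Yw=q+\ord_Y\lambda$ is a multiple of $m$, and $m\nmid q$. Hence $\ord_Y\lambda=1$, and all the assertions follow.
\end{proof}

\section{$q$ is close to a power of $r$}

To finish the proof of Theorem \ref{result3}, we must rule out the inequalities $c\,r^j\leq q\leq r^{j+1}/c$. Throughout the section we assume that they hold. With $T=Q/r^j$, they read
\begin{equation}\label{gap}
H\leq\eps T,\qquad T/r\leq\eps H.
\end{equation}

\begin{proposition}\label{approx}
We have $\deg U=O(\eps T)$. For a general point $P\in k^3$, there are coprime forms $\bar A,\bar B$ of degree $O(T/r)$, a homogeneous function $\bar\Lambda$ of height $O(\eps T)$, and units $\gamma,\delta$ at $P$, such that
$$ \bar A\equiv\gamma A,\qquad \bar B\equiv\gamma B,\qquad \bar\Lambda\equiv\gamma^{r-1}\delta^q\Lambda\pmod{I_T}. $$
\end{proposition}

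\begin{proof}
If $j=0$, take $A$, $B$, and $\Lambda$ themselves. Let $j\geq1$, so that $\ba^q$ and $Z$ are $r$-th powers.

{\bf Step 1: a differential equation.} Choose a homogeneous function $g$ such that $\Theta=g^{r-1}\Lambda/Z$ has order between $3-r$ and $1$ along every irreducible curve. For $f\in\cV$, put $f_0=gf$. By \eqref{two},
\begin{equation}\label{gradf}
\nabla(\Theta f_0)=(g^r/Z)\,\ba^q\times\bff^r.
\end{equation}
As $\bff\cdot\bu=0$, the cross product of this vector with $\bu^r$ is $g^r\bff^r$. Therefore
\begin{equation}\label{mills}
f_0^r=[\nabla(\Theta f_0),\bu^r,X^Q].
\end{equation}
A pole of $f_0$ of order $n\geq1$ would give $rn\leq n+r-2$, which is false. So $A_0$ and $B_0$ are forms, and hence so is $g$. Thus the pole orders of $\Theta$ are at most those of $\Lambda/Z$. The zeros of $\Theta$ are simple and lie among the zeros and poles of $\Lambda/Z$. It follows that
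$$ \nu:=|\Theta|+\deg U=O(\eps Q). $$

{\bf Step 2: a recursion.} Put $Q_i=Q/r^i$ and
$$ n_i=\frac{Q_i+\deg\Theta+\deg U-2}{r-1}\leq\frac{Q_i+\nu}{r-1}, $$
where $\deg\Theta$ is the degree of homogeneity. Then $n_i-n_{i+1}=Q_{i+1}$, and $f_0$ has degree $n_0$ by \eqref{mills}. Let $0\leq i\leq j$. Suppose that $\nu\leq Q_i/10$, and that we have constructed forms $f_i$ of degree $n_i$, depending $\F_r$-linearly on $f$, with $f_i\equiv f_0\pmod{I_{Q_i}}$. This holds for $i=0$.

The vector $\nabla(\Theta f_i)$ has height at most $2\nu+n_i\leq Q_i/2$. By \eqref{gradf} and Lemma \ref{power}, it is an $r$-th power, say $\bp_f^r$. Its pole orders are at most $r-2$, so $\bp_f$ is a vector of forms. The degree of $\Theta f_i$ is congruent to $1$ modulo $p$, so Euler's formula gives
\begin{equation}\label{euler}
\Theta f_i=\bp_f^r\cdot X.
\end{equation}
Define
$$ f_{i+1}=[\bp_f,\bu,P^{Q/r}]. $$
This is a form of degree $n_{i+1}$, and $f_{i+1}\equiv f_0\pmod{I_{Q_{i+1}}}$ by \eqref{mills}. To continue the recursion we need a better bound on $\nu$, which the next two steps provide.

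{\bf Step 3: the form $W=A_iB_{i+1}-A_{i+1}B_i$ is not zero.} Since $P$ is general, the line $P^Q\cdot X=0$ meets a good component transversally at a general point $P'$ of that component. By Lemma \ref{good} and Proposition \ref{divides}, $\Theta$ and $B_0$ are units at $P'$, and $x(P')\notin\F_r$. Also $\bu^r(P')\times P^Q=\beta P'$ for some $\beta\neq0$. By \eqref{euler}, at each stage of the recursion
$$ f_{i+1}(P')^r=\beta\,\Theta(P')f_i(P'). $$
Hence $B_i(P')\neq0$ and $(A_i/B_i)(P')=x(P')^{1/r^i}$, and likewise for $i+1$. These two values are different, so $W(P')\neq0$.

The form $W$ has degree $Q_{i+1}+2n_{i+1}$ and multiplicity at least $Q_{i+1}$ at $P$. Therefore
\begin{equation}\label{factor}
\text{every factor of $W$ not vanishing at $P$ has degree at most $2n_{i+1}$.}
\end{equation}

{\bf Step 4: a new bound on $\nu$.} Write $\Theta=\Theta_+/\Theta_-$ in lowest terms. The forms $\Theta_-$ and $U$ do not depend on $P$, so we may assume that they do not vanish at $P$. By \eqref{euler}, $\Theta_-$ divides $A_i$ and $B_i$. So $\deg\Theta_-\leq2n_{i+1}$ by \eqref{factor}.

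By \eqref{gradf} and \eqref{grad},
\begin{equation}\label{cross}
(\bp_A\times\bp_B)^r\equiv(g^r/Z)^2\,\mu\Lambda B\;\ba^q\pmod{I_{Q_i}},
\end{equation}
so $\bp_A\times\bp_B\neq0$. The forms $\Theta A_i$ and $\Theta B_i$ vanish on each component of $\Theta_+$, and hence their gradients are parallel there. As $\Theta_+$ is squarefree, it divides $\bp_A\times\bp_B$. Thus $\deg\Theta_+\leq2n_{i+1}$.

Let $Y$ be an irreducible factor of $U$ not dividing $J\Theta_+\Theta_-$. We claim that $Y$ divides $f_0$ for some non-zero $f\in\cV$. Otherwise $g$, $B$, and $x-x^r$ are units along $Y$. Since $Z$ and $\mu\Lambda B$ are $r$-th powers, the orders of $\Lambda$, $\mu$, and $S$ along $Y$ are multiples of $r$. By \eqref{UZ}, $\ord_Y(Sw)=1-\ord_YZ$ is at most $1$ and congruent to $1$ modulo $r$. The two summands of the unit $F=Sw+S(x-x^r)$ thus have different orders. This forces $\ord_YS=0$ and $\ord_Yw=1$, which contradicts $w=y^m$ and proves the claim.

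If $Y$ divides $f_i$, then $\bp_f^r$ and $\bu^r=\nabla U$ are parallel on $Y$, so $Y$ divides $f_{i+1}$. This applies at each stage of the recursion, and hence $Y\mid W$. As $U$ is squarefree, \eqref{factor} now gives $\deg U\leq\deg J+6n_{i+1}$. Altogether $\nu\leq2H+8(Q_{i+1}+\nu)/(r-1)$, that is,
$$ \nu=O(H+Q_{i+1}/r), $$
with a constant independent of $i$. If $i<j$, then \eqref{gap} gives $\nu\leq Q_{i+1}/10$, and the recursion continues.

{\bf Step 5: conclusion.} For $i=j$ we obtain $\nu=O(H)$, $n_{j+1}=O(H/r)$, and $n_j=O(T/r)$. In particular $\deg U=O(\eps T)$. The form $g_1=\gcd(A_j,B_j)$ divides $W$, and it does not vanish at $P$ because $B_j(P)=B_0(P)\neq0$. So $\deg g_1=O(H/r)$.

Let $1/\delta$ be a non-zero entry of $\ba$, and let $\bv$ be the vector $(\bp_A\times\bp_B)^r$ divided by its corresponding entry. Then $|\bv|\leq2rn_{j+1}=O(H)$, and $\bv\equiv\delta^q\ba^q\pmod{I_T}$ by \eqref{cross}. Put
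$$ \bar A=A_j/g_1,\qquad \bar B=B_j/g_1,\qquad \gamma=g/g_1,\qquad \bar\Lambda=g_1^{1-r}\,\Theta\;\bv\cdot\bu^r. $$
The required congruences hold, and $|\bar\Lambda|=O(H)=O(\eps T)$.
\end{proof}

Fix a general $P$, and restrict to a general line $X=P+tP_2$ through it. The results of Section 4 apply to this line, and $\bar A,\bar B$ remain coprime on it. The polynomial $U(t)$ has $\deg U$ simple roots, all different from $0$. Below, $f$ stands for $A$ or $B$.

\begin{lemma}\label{kappa}
There are a polynomial $\kappa$ of degree $O(\eps T/r)$ and a unit $\beta$ at $t=0$ such that $\kappa\bar f\equiv\beta^q\tilde f\pmod{t^T}$ for $f=A,B$.
\end{lemma}

\begin{proof}
Let $s$ run through $1,r,\ldots,r^j,q$. By Proposition \ref{approx},
\begin{equation}\label{cong}
\bar\Lambda^{e(s)}\bar f\equiv\gamma^{(r-1)e(s)+1}\delta^{qe(s)}\cdot\Lambda^{e(s)}f\pmod{t^T},
\end{equation}
and the first factor on the right is the $s$-th power of a unit. Let $\kappa_s$ be the monic polynomial, with roots of multiplicity less than $s$, such that $\kappa_s/\bar\Lambda^{e(s)}\in K^s$. We show by induction that $\deg\kappa_s=O(\eps T/r)$, starting from $\kappa_1=1$. Then $\kappa=\kappa_q$ has the required properties.

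Let $s_0<s$ be consecutive terms of the sequence, so that $s_0/s\leq\eps$. The function $\bar\Lambda\kappa_{s_0}^r\bar f$ has height $O(\eps T)$, and it differs from $\bar\Lambda^{e(s)}\bar f$ by the $s$-th power of a unit. By \eqref{cong}, Proposition \ref{digits} i), and Lemma \ref{transfer}, it lies in $\cM_s$. Hence $\bar\Lambda^{e(s)}\bar A$ and $\bar\Lambda^{e(s)}\bar B$ lie in $\cM_s$. They form an $s_0$-nondegenerate pair by \eqref{cong} and Lemma \ref{nondeg}. Lemma \ref{norm} now gives
$$ \deg\kappa_s\leq8\eps\deg\bar A+\frac{4|\bar\Lambda|}{r-1}=O(\eps T/r). $$
This bound does not involve $\kappa_{s_0}$, so the implied constant does not grow during the induction.
\end{proof}

\begin{proposition}\label{nogap}
The inequalities \eqref{gap} cannot both hold.
\end{proposition}

\begin{proof}
Put $\bg_f=\Lambda^{e(r^j)}\bff$. By \eqref{up}, $\tilde f=\ba^q\cdot(\bg_f^r\times X)$, and the entries of $\bg_f^r\times X$ lie in $\cM_{r^{j+1}}$. They are killed by $D^{(q)}$, because $q<r^{j+1}$ and $q\notin\cE$. Writing $\dot\ba=d\ba/dt$, we get
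$$ \tilde f=[X,\ba^q,\bg_f^r],\qquad D^{(q)}\tilde f=[X,\dot\ba^q,\bg_f^r]. $$
The Pl\"ucker relation then yields
$$ \Xi:=\tilde A\,D^{(q)}\tilde B-\tilde B\,D^{(q)}\tilde A=[X,\ba^q,\dot\ba^q]\,[X,\bg_A^r,\bg_B^r]. $$
The first factor lies in $K^q+K^qt$, and the second is $U$ times a non-zero $r$-th power. Hence
$$ \Xi/U\in K^\rho+K^\rho t=\cM_\rho,\qquad\text{where }\rho=\min(q,r)\geq3. $$

We check that the first factor is not zero. Since $\ba$ is primitive and not a $p$-th power, $\ba\times\dot\ba\neq0$ on a general line. Suppose that $X\cdot(\ba\times\dot\ba)^q=0$. As $1$ and $t$ are independent over $K^q$, the vector $(\ba\times\dot\ba)^q$ is orthogonal to both $P$ and $P_2$. Then $[P,P_2,\ba^q]=0$, and \eqref{grad} gives $x'=0$, which is false on a general line. So $\Xi\neq0$, and by generality $\Xi(0)\neq0$.

Now consider the polynomial
$$ \bar\Xi=\kappa\bar A\,D^{(q)}(\kappa\bar B)-\kappa\bar B\,D^{(q)}(\kappa\bar A), $$
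of degree $O(T/r)$. The operator $D^{(q)}$ preserves the ideal $(t^T)$, and $D^{(q)}(\beta^q\tilde f)=\beta^qD^{(q)}\tilde f+(\beta')^q\tilde f$. So Lemma \ref{kappa} gives $\bar\Xi\equiv\beta^{2q}\,\Xi\pmod{t^T}$. In particular $\bar\Xi\neq0$.

The function $\bar\Xi/U$ has height $O(\eps T)$, so it lies in $\cM_\rho$ by Lemma \ref{transfer}. Its order at every point of $k$ is therefore congruent to $0$ or $1$ modulo $\rho$, and it has no simple pole in $k$. Since $U$ has only simple roots, $U$ divides $\bar\Xi$. Thus
$$ \deg U=O(T/r)=O(\eps H). $$
On the other hand, $\deg U\geq(1-O(\eps))H$ by \eqref{many} and Proposition \ref{divides}. This is a contradiction.
\end{proof}

Propositions \ref{divides} and \ref{nogap} together prove Theorem \ref{result3}.

\section{$\cX_{\ell,n}$ is not covered by $\cH_Q$, for any $Q$}

It remains to derive Theorems \ref{result1} and \ref{result2}.

\begin{lemma}\label{odd}
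Let $\ell\geq3$ be a power of $p$, $n\geq3$ odd, and $m=(\ell^n+1)/(\ell+1)$. If $q$ is a power of $p$ with $m\mid q+1$, then $q$ is an odd power of $\ell$.
\end{lemma}

\begin{proof}
Write $q=q_0\ell^{ni}$, where $q_0$ is a power of $p$ with $1\leq q_0<\ell^n$. Since $\ell^n\equiv-1\pmod m$, both $q_0$ and $\ell^n/q_0$ are congruent to $\pm1$ modulo $m$. The smaller of them is at most $\ell^{n/2}<m-1$, so it equals $1$. Hence $q_0=1$. Then $(-1)^i\equiv-1\pmod m$, and $i$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{result1}]
For $\ell\geq c$, the values $r=\ell^2$ and $m=(\ell^n+1)/(\ell+1)$ satisfy condition (a) of Theorem \ref{result3}. Suppose that a Hermitian curve covers $\cX_{\ell,n}$, and take $q$ and $j$ as in that theorem. By Lemma \ref{odd}, $q/r^j$ is a power of $\ell$ with odd, possibly negative, exponent. So it is at least $c$ or at most $1/c$, a contradiction.
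\end{proof}

\begin{proof}[Proof of Theorem \ref{result2}]
Suppose that a Hermitian curve covers $\cY_{r,m}$. If $m=2$, then $m\mid r+1$. If $m\geq3$, then Theorem \ref{result3} applies. The ratio $q/r^j$ is a power of $p$ lying strictly between $1/c$ and $c$, so $q=r^j$. Hence $m\mid r^j+1$, and $j\geq1$ because $m\geq3$.

Conversely, let $Q=r^j$ and $m\mid Q+1$. Over $k$, the curve $\cH_Q$ has the model $v^{Q+1}=u^Q-u$. The functions
$$ x=u+u^r+\cdots+u^{Q/r},\qquad y=v^{(Q+1)/m} $$
satisfy $y^m=x^r-x$. They generate the fixed field of the group of maps $(u,v)\mapsto(u+\alpha,\zeta v)$, where $\alpha\in\F_Q$ has trace zero over $\F_r$ and $\zeta^{(Q+1)/m}=1$.
\end{proof}

\end{document}
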